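\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Pd{\check{\mathbb P}}
\def\mult{\mathop{\rm mult}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Equisingularity of families of non-isolated singularities\\ and a single Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houston showed that $N+1$ invariants control the Whitney equisingularity of a family of reduced hypersurfaces in $\C^{N+1}$, provided that the family is a stratified product off the parameter axis and that no stratum has contractible complex link. We show that one invariant is enough: the Euler characteristic of the Milnor fibre with generic coordinate hyperplanes removed. Reducedness is not needed, the product structure is weakened to a necessary condition, and the theorem extends to families of any codimension that are given with a smoothing. For hypersurfaces we also prove that the hypothesis on complex links can be deleted if and only if $N\leq 3$ or the singular loci have dimension at most one. Every canonical stratum with contractible complex link gives rise to a counterexample, which answers a question of Houston.
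\end{abstract}

\section{Introduction}
Let $f_t:(\C^{N+1},0)\to(\C,0)$ be a family of functions. When the singularities are isolated, the theorem of Brian\c{c}on, Speder and Teissier \cite{bs2,cargese} says that the Whitney conditions hold along the parameter axis exactly when the Milnor numbers of the generic linear sections of $f_t$ do not depend on $t$.

For non-isolated singularities these numbers are naturally replaced by the sequence $\chi^*$ of Euler characteristics of the Milnor fibres of the sections. Gaffney and Gassler \cite{gg} supplemented $\chi^*$ by the relative polar multiplicities $m_*$. They proved that $(m_*,\chi^*)$ is constant in a Whitney equisingular family. In the other direction they obtained the Whitney conditions for certain strata, and for all strata in a family of surfaces.

Houston \cite[Theorem 5.9]{houston} proved that equisingularity is equivalent to the constancy of the $N+1$ numbers $(m_*,\chi^{N+1})$ under three hypotheses: the $f_t$ are reduced, the family has a product structure off the axis, and every stratum off the axis has non-contractible complex link. He suggested that the number of invariants could not be lowered, and asked for an example showing that the last hypothesis is needed \cite[Remark 7.2]{houston}. Later numerical criteria treat images of corank one maps \cite{houston2,gcnb}, arbitrary isolated singularities \cite{rangachev} and Zariski equisingularity of surfaces \cite{pp}.

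Our first aim is to replace all these invariants by one. Let $\chi^\circ(f)$ be the Euler characteristic of the part of the Milnor fibre on which none of $N+1$ generic linear coordinates vanishes. Call a stratum {\em visible} if its complex link is not contractible. Theorem \ref{main} says, for an arbitrary family of hypersurfaces, that the following are equivalent:
\begin{itemize}
\item all visible strata are Whitney regular along the axis;
\item the parameter has no vanishing cycles outside the origin, and $\chi^\circ(f_t)$ is constant.
\end{itemize}
The sequence $\chi^*$ may be used in place of $\chi^\circ$, so the polar multiplicities are not needed. Houston's theorem follows, see Corollary \ref{whitney} and Theorem \ref{hyp}. The proof does not require the ambient space to be non-singular. It applies to any family given with a smoothing, for instance to complete intersections with non-isolated singularities.

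Our second aim is to decide when the invisible strata matter. For families with a product structure, Theorem \ref{range} shows that the hypothesis on complex links can be deleted precisely when $N\leq 3$ or the singular locus of $f_0$ has dimension at most one. Theorem \ref{counter} turns every invisible stratum of a canonical stratification into a counterexample. For instance, in the family
\[
f_t=uv\,(u-xv)\bigl(v-(x+w_1^3+tw_1^2+w_2^2)u\bigr)
\]
on $\C^5$ all the invariants above are constant and there is a product structure, yet $V(f_0)$ and $V(f_t)$ are not homeomorphic at the origin.

The closest earlier statement about $\chi^*$ alone is \cite[Remark 5.13]{houston}, where it is suggested that $\chi^*$ suffices if the normal Morse data of the vanishing cycles are positive. Our method combines Teissier's description of the Whitney conditions \cite{teissier,lt2}, Sabbah's specialization of conormal cycles \cite{sabbah}, and intersection formulae of the kind used in \cite{gg}.

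Section \ref{sec:setup} contains the definitions and the results that we quote. Section \ref{sec:cycles} computes how polar invariants jump in a family of cycles, and Section \ref{sec:milnor} relates them to Milnor fibres. The main theorem is proved in Section \ref{sec:main}, and the hypothesis on complex links is examined in Section \ref{sec:links}. We finish with an application to mappings and some remarks.

\section{Smoothed families and basic definitions}
\label{sec:setup}
We write $n=N+1\geq 2$, use coordinates $(z,t)$ on $\C^n\times\C$, and put $T=\{z=0\}$. The fibre of a set $A$ over $t$ is $A_t$. All spaces are small representatives of germs at the origin, or along the compact fibre over the origin, so that every irreducible component meets that fibre. Stratifications have finitely many connected strata, with complex analytic closures. A set is {\em Whitney equisingular along $T$} if it has a Whitney stratification with $T$ as a stratum.

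\begin{definition}
A {\em smoothed family} consists of a reduced germ $Z\subseteq\C^n\times\C$ of pure dimension $d+2$ and an analytic function $F$ such that, with $X=Z\cap V(F)$,
\begin{enumerate}
\item $T\subseteq X$ and $\dim X_0=d$;
\item $Z\backslash X$ is a manifold on which $t$ has no critical point.
\end{enumerate}
We write $f_t$ for the germ of $F|Z_t$ at $z=0$.
\end{definition}

\begin{example}
A {\em family of hypersurfaces} is the case $Z=\C^n\times\C$. Here $d=N$, and we ask only that $f_t(0)=0$ and $f_0\not\equiv0$.

More generally, let $X=V(F_1,\dots,F_r)$ contain $T$, with $X_0$ of codimension $r$ in $\C^n$. After a generic linear change of the $F_i$, Sard's theorem shows that $Z=V(F_1,\dots,F_{r-1})$ and $F=F_r$ form a smoothed family.
\end{example}

\begin{definition}
Let $M\subset\C^n$ be the Milnor fibre of $f_t$. For a generic linear subspace $L^k$ of dimension $k$, and for generic linear coordinates $z_1,\dots,z_n$, put
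\[
\chi^k(f_t)=\chi(M\cap L^k),\qquad \chi^\circ(f_t)=\chi\bigl(M\backslash V(z_1\cdots z_n)\bigr),
\]
and let $\chi^*=(\chi^1,\dots,\chi^n)$.
\end{definition}
We have $\chi^0=0$. Setting $\tau_j=(-1)^{d-j}(\chi^{n-j}-\chi^{n-j-1})$, inclusion and exclusion gives
\begin{equation}
\label{chicirc}
\chi^\circ=\sum_{k=0}^n(-1)^{n-k}\binom nk\chi^k=(-1)^d\sum_{j=0}^{n-1}\binom{n-1}{j}\tau_j .
\end{equation}
For an isolated hypersurface singularity this is, up to sign, Teissier's number $\sum\binom nk\mu^{(k)}$, the multiplicity of the product of the maximal and Jacobian ideals \cite{cargese}.

The {\em conormal space} $C(V)\subset\C^m\times\Pd^{m-1}$ of an irreducible proper subvariety $V$ of $\C^m$ has dimension $m-1$. Let $g$ be a function on a reduced equidimensional germ $Y\subseteq\C^m$ such that $g(0)=0$ and $Y\backslash V(g)$ is a dense manifold. The {\em relative conormal space} $C_g$ is the closure of the set of pairs $(x,[\omega])$ such that $x\in Y\backslash V(g)$ and $\omega$ vanishes on the tangent space to the fibre of $g$ at $x$. It has pure dimension $m$. We use the following known facts.

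\begin{theorem}
\label{known}
Let $g$ and $Y$ be as above, with $\dim Y=e+1$.
\begin{enumerate}
\item Every component of $C_g\cap V(g)$ is the conormal space of a subvariety $V$ of $V(g)$, see \cite{hms}. If $Y$ is Whitney stratified with $V(g)$ a union of strata, then each such $V$ is the closure of a stratum, see \cite{bmm,parusinski}.
\item Let $l$ be a generic linear form and let $\Gamma$ be the polar curve, that is, the closure of the critical locus of $(g,l)$ on $Y\backslash V(g)$. The Milnor fibres $M_g$ and $M_l$ of $g$ and $l$ on $Y$ satisfy
\begin{eqnarray*}
\chi(M_g)-\chi(M_g\cap V(l))&=&(-1)^e(\Gamma\cdot V(g))_0,\\
\chi(M_l)-\chi(M_l\cap V(g))&=&(-1)^e(\Gamma\cdot V(l))_0 .
\end{eqnarray*}
These are L\^e's attaching formulae, see \cite{le1,masseyhyper}.
\item Let $K\subset L$ be a generic flag of linear subspaces of codimensions $j+1$ and $j$. Then $L$ meets the tangent cone of the $j$-dimensional polar variety of a given $V$ defined by $K$ only at the origin, see \cite[\S4.1]{lt}.
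\item The complex link of a stratum of codimension $c$ in a complete intersection is homotopy equivalent to a wedge of spheres of dimension $c-1$, see \cite[p.~187]{gm}. For $c=0$ it is empty, and counts as one sphere of dimension $-1$.
\end{enumerate}
\end{theorem}

We write covectors on $\C^n\times\C$ as $\xi\cdot dz+\theta\,dt$. For a smoothed family, $C_F$ denotes the relative conormal space of $F|Z$.

\begin{definition}
\begin{enumerate}
\item A subvariety $V\subseteq X$ is {\em visible} if $C(V)$ is a component of $C_F\cap V(F)$. A stratum is visible if its closure is.
\item An irreducible germ $V\not\subseteq T$ is {\em regular along $T$} if there is a constant $C$ such that $|\theta|\leq C|z||\xi|$ on $C(V)$ over a neighbourhood of the origin.
\item The family is {\em non-characteristic} if $(p,[dt])\notin C_F$ for all $p\in X_0\backslash\{0\}$.
\end{enumerate}
\end{definition}
The inequality in (ii) is Verdier's condition. By \cite[V.1.2]{teissier}, a stratum of $X\backslash T$ is Whitney regular over $T$ at the origin if and only if its closure is regular along $T$.

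The word `visible' is Massey's. The next lemma, which is well known for hypersurfaces, reconciles our use of it with the one in the introduction.

\begin{lemma}
\label{visible}
Let $Z$ be Whitney stratified near a point, with $X$ a union of strata, and suppose that $Z$ is a complete intersection. A stratum $S\subseteq X$ is visible if and only if at least one of its complex links in $Z$ and in $X$ is not contractible. For a family of hypersurfaces, $S$ is therefore visible if and only if its complex link in $X$ is not contractible.
\end{lemma}
\begin{proof}
Let $H$ be a normal slice at a general point $p$ of $S$, and let $g=F|Z\cap H$. By Theorem \ref{known}(i) and Whitney's condition (a), every covector of $C_F$ over a point of $X$ is conormal to the stratum through that point. So restriction of covectors to $H$ is a finite map on $C_F|_H$, injective over $p$. Every component of $C_F|_H$ has dimension at least $\dim H$, while the part in $V(F)$ has dimension at most $\dim H-1$. Hence the image of this map is $C_g$.

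It follows that $S$ is visible if and only if $(p,[dl])\in C_g$ for a generic linear form $l$ on $H$. For generic $l$ the fibre of $C_g$ over $[dl]$ is the polar curve, so the condition is that the polar curve is not empty. By the second formula of Theorem \ref{known}(ii), this says that the two complex links have different Euler characteristics. They are wedges of spheres of consecutive dimensions, so their Euler characteristics agree only when both are contractible.
\end{proof}

Following \cite{houston}, a family of hypersurfaces has a {\em product structure} if $X\backslash T$ has a Whitney stratification whose strata have dimension at least two and are transverse to the hyperplanes $t={\rm constant}$. (Houston also asks that each stratum meet $\{t=0\}$. Near the origin this follows by counting dimensions.)

\begin{remark}
\label{rk:nc}
By Theorem \ref{known}(i), a family with a product structure is non-characteristic. The latter condition is weaker, and for hypersurfaces it is topological. Indeed, by \cite[Theorem 3.4]{masseymicro} the support of the vanishing cycles of $t|X$ consists of the points of $X_0$ at which $dt$ lies in the conormal space of a stratum whose complex link has non-zero reduced homology. So, by Lemma \ref{visible}, a family of hypersurfaces is non-characteristic if and only if $t|X$ has no vanishing cycles on $X_0\backslash\{0\}$.
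\end{remark}

\section{Polar invariants of a family of cycles}
\label{sec:cycles}
Write $\P=\P^{n-1}$ and $\Pd=\Pd^{n-1}$, with hyperplane classes $a$ and $h$, and let $b:\C^n\times\Pd\to\C^n$ be the projection.

\begin{definition}
For an $r$-cycle $A$ on $\C^n\times\Pd$ and $0\leq j\leq r$, let
\[
e_j(A)=\mult_0 b_*(A\cdot\Lambda),
\]
where $\Lambda$ is the pull-back of a generic linear subspace of $\Pd$ of codimension $r-j$.
\end{definition}
Let $A^0$ be the part of $A$ lying in $\{z=0\}$. Blow up $\{z=0\}$, with exceptional divisor $D$, and let $\widehat A\subset\C^n\times\P\times\Pd$ be the strict transform of $A-A^0$. Multiplicity is the degree of the projectivized tangent cone, so Kleiman's transversality theorem and the projection formula give (compare \cite[\S3]{gg})
\begin{equation}
\label{ej}
e_0(A)=\int h^r\,A^0,\qquad e_j(A)=\int a^{j-1}h^{r-j}\,D\cdot\widehat A\quad(j\geq1).
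\end{equation}

Now let $W\subset\C^n\times\C\times\Pd$ be irreducible of dimension $r+1$, with $t$ not constant on $W$. We regard $W_c$ as a cycle, the divisor of $t-c$. If $W\not\subseteq\{z=0\}$, let $\widehat W$ be its blowup along $z=0$ and write
\[
(\widehat W)_0=\widehat{W_0}+R(W).
\]
Thus $R(W)$ is the part of the special fibre lying over the origin. It is an effective $r$-cycle on $\P\times\Pd$. If $W\subseteq\{z=0\}$, put $R(W)=0$.

\begin{lemma}
\label{jump}
For small $c\neq0$ and $0\leq j\leq r$,
\[
e_j(W_0)-e_j(W_c)=\int a^jh^{r-j}\,R(W)\geq0 .
\]
\end{lemma}
\begin{proof}
If $W\subseteq\{z=0\}$, then $e_j=0$ for $j\geq1$. As $W$ is proper over $T$, the number $e_0$ is constant by conservation of number \cite[Chapter 10]{fulton}.

Otherwise $W\cap\{z=0\}$ and $\widehat W\cap D$ have dimension at most $r$. Hence $(W_c)^0=0$ and $(\widehat W)_c=\widehat{W_c}$. The cycle $(\widehat W)_0$ pushes forward to $W_0$, so $R(W)$ pushes forward to $(W_0)^0$. This proves the case $j=0$.

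The cycle $D\cdot\widehat W$ is proper over $T$. So, for $j\geq1$, conservation of number and the commutativity of intersection with Cartier divisors give
\[
e_j(W_c)=\int a^{j-1}h^{r-j}\,D\cdot\bigl(\widehat{W_0}+R(W)\bigr).
\]
The line bundle of $D$ has class $-a$ on $\P\times\Pd$, and the formula follows from (\ref{ej}).
\end{proof}

For an irreducible proper subvariety $V\subset\C^n\times\C$ on which $t$ is not constant, let $W_V\subset V\times\Pd$ be the closure of the set of $(x,[\xi])$ such that $x$ is a general point of $V$ and $\xi$ is conormal to the fibre of $t|V$ through $x$. It is irreducible of dimension $n$. The following is a form of Teissier's criterion, see \cite[V.1.2]{teissier}, \cite{lt2} and \cite[\S5]{polar}. We prove the version that we need.

\begin{lemma}
\label{regular}
Let $V\not\subseteq T$ be an irreducible germ such that $(p,[dt])\notin C(V)$ for $p\in V_0\backslash\{0\}$. Then $V$ is regular along $T$ if and only if $R(W_V)=0$.
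\end{lemma}
\begin{proof}
The hypothesis ensures that $t$ is not constant on $V$. We work on the normalization of $\widehat{W_V}$. Locally write $z=\sigma\tilde z$, where $\sigma$ is an equation of the exceptional divisor and $\tilde z$ is a nowhere zero vector, and choose a nowhere zero representative $\xi$. There is a unique meromorphic function $\theta$ such that $\xi\cdot dz+\theta\,dt$ is conormal to $V$. With $\tilde\theta=\theta/\sigma$ we obtain the identity of forms
\begin{equation}
\label{form}
(\xi\cdot\tilde z)\frac{d\sigma}{\sigma}+\xi\cdot d\tilde z+\tilde\theta\,dt=0 .
\end{equation}
The space is normal and its fibre over the origin is compact. So $V$ is regular along $T$ if and only if $\tilde\theta$ has no polar divisor.

Suppose that $R(W_V)=0$, and let $E$ be a prime divisor. If $t$ is not constant on $E$, then near a general point of $E$ there is a vector field $v$ tangent to $E$ with $v(t)=1$. The function $v(\sigma)/\sigma$ is holomorphic there, so (\ref{form}) evaluated on $v$ shows that $\tilde\theta$ is holomorphic. If $t$ is constant on $E$, then $t=0$ on $E$. As $R(W_V)=0$, a general point of $E$ lies over $V_0\backslash\{0\}$. There $\sigma$ is a unit and $\theta$ is bounded by hypothesis. Thus $\tilde\theta$ has no pole.

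Conversely, suppose that $\tilde\theta$ is holomorphic and $R(W_V)\neq0$. Then some prime divisor $E$ lies over the origin. Near a general point of $E$ write $E=\{s=0\}$ and $\sigma=s^ku$, with $k\geq1$ and $u$ a unit. By (\ref{form}), $s$ divides $\xi\cdot\tilde z$. The first term of (\ref{form}) is then a holomorphic multiple of $k\,ds+s\,du/u$, and so restricts to zero on $E$. So does the last term. Hence
\[
\xi\cdot\tilde z=0\quad\mbox{and}\quad\xi\cdot d\tilde z=0\quad\mbox{on }E .
\]
The image of $E$ in $\P\times\Pd$ is therefore an integral variety of the contact structure on the incidence variety. The incidence variety has dimension $2n-3$, so the image has dimension at most $n-2$. But $E$ has dimension $n-1$ and maps finitely to $\P\times\Pd$, a contradiction.
\end{proof}

\section{Polar invariants via the Milnor fibre}
\label{sec:milnor}
For a member $f=f_t$ of a smoothed family, let $\Psi(f)$ be the divisor of $f$ on $C_f$. It is an $(n-1)$-cycle on $\C^n\times\Pd$. The next proposition is in essence a computation of Massey's characteristic polar multiplicities \cite{masseyduke} for the nearby cycles.

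\begin{proposition}
\label{euler}
We have $e_j(\Psi(f))=\tau_j(f)$ for $0\leq j\leq n-1$.
\end{proposition}
\begin{proof}
Both sides vanish for $j>d$, so let $j\leq d$. Put $Y=Z_t$ and take a generic flag $K=V(l_1,\dots,l_j,l)\subset L=V(l_1,\dots,l_j)$. Let $\Lambda\subset\Pd$ consist of the covectors vanishing on $K$, and let $P=b_*(C_f\cdot\Lambda)$, a cycle of dimension $j+1$. By the projection formula,
\[
P\cdot V(f)=b_*(\Psi(f)\cdot\Lambda).
\]
By Theorem \ref{known}(i) the right-hand side is a sum of polar varieties defined by $K$. So Theorem \ref{known}(iii) shows that $P\cap V(f)\cap L$ is at most the origin, and that
\[
e_j(\Psi(f))=(P\cdot L\cdot V(f))_0 .
\]

By Bertini's theorem, $L$ is transverse to $Y\backslash V(f)$. Thus $df,dl_1,\dots,dl_j$ are independent on $Y$ at the points of $(Y\cap L)\backslash V(f)$ near the origin. Near such points $P$ is defined by the condition that $dl$ lies in their span. Hence $P\cdot L$ is the polar curve of $(f,l)$ on $Y\cap L$. This space has dimension $d-j+1$, and the first formula of Theorem \ref{known}(ii) completes the proof.
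\end{proof}

The key point is that the cycles $\Psi(f_t)$ vary continuously, including their components over the origin, although nothing is assumed at the origin.

Let $G\subset Z\times\Pd$ be the closure of the set of $(x,[\xi])$ such that $x\in Z\backslash X$ is a regular point of $(F,t)$ and $\xi$ is conormal to the fibre of $(F,t)$ at $x$. These points $x$ are dense in $Z$, since they include $Z_0\backslash X_0$. The space $G$ has pure dimension $n+1$. Let $\Psi$ be the divisor of $F$ on $G$.

\begin{lemma}
\label{special}
Suppose that the family is non-characteristic. Then
\begin{enumerate}
\item $(p,[dt])\notin C_F$ for every $p\in X\backslash\{0\}$;
\item $\Psi=\sum n_VW_V$, where $V$ runs over the visible subvarieties other than $\{0\}$ and every $n_V$ is positive;
\item for all small $t$ we have $G_t=C_{f_t}$ and $\Psi_t=\Psi(f_t)$, as cycles over a neighbourhood of $z=0$.
\end{enumerate}
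\end{lemma}
\begin{proof}
(i) The tautological one-form vanishes on every subvariety of a conormal space $C(V)$. So $t$ is locally constant on the analytic set $\{p:(p,[dt])\in C(V)\}$, which therefore lies in $\{t=0\}$. Apply this to the visible subvarieties and use the hypothesis.

(ii) By (i), forgetting $\theta$ defines a finite surjection $C_F\to G$ over a neighbourhood of $X\backslash\{0\}$. Also by (i), no visible $V\neq\{0\}$ lies in $\{t=0\}$, and the surjection takes $C(V)$ onto $W_V$. So $\Psi$ has the stated support away from the origin. Its components have dimension $n$, whereas the fibre of $G$ over the origin lies in $\Pd$ and has dimension at most $n-1$. Hence there are no other components.

(iii) By (ii), $G_t\cap V(F)$ has dimension $n-1$. So $G_t$ has no component in $V(F)$. Near $z=0$ the function $f_t$ has no critical point on $Z_t\backslash X_t$, and over that set $G_t$ is reduced and equal to $C_{f_t}$. This gives the first equality. The divisors of $F$ and of the parameter meet properly on $G$, so we may intersect with them in either order. This gives the second.
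\end{proof}

\section{Reducing to one invariant}
\label{sec:main}
We can now prove the main theorem.

\begin{theorem}
\label{main}
For any smoothed family, and in particular for any family of hypersurfaces, the following are equivalent.
\begin{enumerate}
\item Every visible subvariety not contained in $T$ is regular along $T$.
\item The family is non-characteristic and $\chi^*(f_t)$ is constant.
\item The family is non-characteristic and $\chi^\circ(f_t)$ is constant.
\end{enumerate}
Moreover, for any non-characteristic family there is an effective $(n-1)$-cycle $R$ on $\P\times\Pd$, which is zero exactly when (i) holds, such that for small $t\neq0$
\[
\tau_j(f_0)-\tau_j(f_t)=\int a^jh^{n-1-j}\,R,\qquad
(-1)^d\bigl(\chi^\circ(f_0)-\chi^\circ(f_t)\bigr)=\int(a+h)^{n-1}\,R .
\]
\end{theorem}
\begin{proof}
The inequality defining regularity excludes the covector $dt$, and subvarieties of $T$ do not meet $X_0\backslash\{0\}$. So (i) implies that the family is non-characteristic, and we may assume this throughout.

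With the notation of Lemma \ref{special}, put $R=\sum n_VR(W_V)$. The first formula follows from Proposition \ref{euler}, Lemma \ref{special} and Lemma \ref{jump}. The second follows from the first by (\ref{chicirc}). As every $n_V$ is positive, $R=0$ if and only if every $R(W_V)=0$. By Lemma \ref{regular} this is equivalent to (i).

If $R=0$, then all the $\tau_j$ are constant, which gives (ii). By (\ref{chicirc}), (ii) implies (iii). Finally $a+h$ is ample and $R$ is effective, so (iii) implies $R=0$.
\end{proof}

\begin{corollary}
\label{whitney}
Consider a smoothed family in which $Z$ is a complete intersection. Let $X\backslash T$ be Whitney stratified so that no stratum has contractible complex link in $X$.
\begin{enumerate}
\item If the family is non-characteristic and $\chi^\circ(f_t)$ is constant, then all these strata are Whitney regular over $T$.
\item Suppose that $Z\backslash X$ is Whitney regular over these strata, as is automatic for hypersurfaces. Then they are all Whitney regular over $T$ if and only if they are transverse to $\{t=0\}$ and $\chi^\circ(f_t)$ is constant.
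\end{enumerate}
\end{corollary}
\begin{proof}
Given a stratum $S$, choose a Whitney stratification of $Z$ in which $X$ and $\overline S$ are unions of strata. The stratum dense in $\overline S$ has the same complex link in $X$ as $S$ does. So $\overline S$ is visible by Lemma \ref{visible}, and (i) follows from the theorem.

In (ii), Theorem \ref{known}(i) shows that the closures of the strata are the only visible subvarieties not contained in $T$. By Whitney's condition (a), the family is then non-characteristic exactly when the strata are transverse to $\{t=0\}$. Now apply the theorem again.
\end{proof}

For isolated complete intersection singularities, part (ii) reduces to a theorem of Gaffney \cite{polar,icis}.

For the rest of this section we consider a family of hypersurfaces and compare $\chi^\circ$ with the invariants of \cite{houston}. The space $C_{f_t}$ is the blowup of the Jacobian ideal. Let ${\cal E}(f_t)$ be its exceptional divisor. As in \cite{gg}, the relative polar multiplicities and the generic L\^e numbers are
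\[
m_k(f_t)=e_{n-k}(C_{f_t}),\qquad \lambda^j(f_t)=e_j({\cal E}(f_t)),
\]
so that $m_0=1$ and $m_n=0$. Up to indexing, $m_*=(m_1,\dots,m_N)$ is the sequence called $\mu^*$ in \cite{houston}.

For the polar curve $\Gamma$ of the restriction of a function $f$ to $L^{n-j}$ we have $(\Gamma\cdot V(f))_0=(\Gamma\cdot V(l))_0+(\Gamma\cdot V(\partial f/\partial l))_0$. The two terms on the right are $m_{n-j-1}$ and $m_{n-j}+\lambda^j$, see \cite[Chapter 1]{masseybook}. Thus
\begin{equation}
\label{tau}
\tau_j=m_{n-j-1}+m_{n-j}+\lambda^j .
\end{equation}

\begin{theorem}
\label{hyp}
For a non-characteristic family of hypersurfaces, reduced or not, the following are equivalent.
\begin{enumerate}
\item $\chi^\circ(f_t)$ is constant.
\item $(m_*(f_t),\chi^n(f_t))$ is constant.
\item $(m_*(f_t),\lambda^0(f_t),\dots,\lambda^N(f_t))$ is constant.
\item $(m_*(f_t),\lambda^0(f_t))$ is constant.
\item The condition $W_F$ holds: $|\partial F/\partial t|\leq C|z||\partial F/\partial z|$ near the origin.
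\end{enumerate}
Any family of hypersurfaces which is Whitney equisingular along $T$ is non-characteristic and satisfies these conditions.
\end{theorem}
\begin{proof}
The last sentence follows from Theorems \ref{known}(i) and \ref{main}.

The space $G$ is the blowup of the ideal $J=(\partial F/\partial z_1,\dots,\partial F/\partial z_n)$. Let $\cal E$ be its exceptional divisor. By Lemma \ref{special}(iii), $\cal E$ has no component in $\{t=0\}$ and ${\cal E}_t={\cal E}(f_t)$. So every $m_k$ and every $\lambda^j$ is upper semi-continuous, by Lemma \ref{jump}.

Call a component of $\cal E$ {\em outer} if it does not lie in $V(F)$, and let $Y$ be its image in $\C^n\times\C$. By Lemma \ref{special}(i), near a point of $X\backslash\{0\}$ the set $V(J)$ is the critical locus of $F$, which lies in $X$. Hence $Y\cap X=\{0\}$. So $Y$ is a curve different from $T$, and the component is $Y\times\Pd$. It contributes nothing to $\lambda^j$ for $j\geq1$, and it makes $\lambda^0$ jump.

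(i)$\implies$(ii) and (iii): By Theorem \ref{main}, $\chi^*$ and the $\tau_j$ are constant. By semi-continuity, so is each term of (\ref{tau}).

(ii)$\implies$(i): Let $E=\{s=0\}$ be a prime divisor on the normalization of $G$ along which $F$ vanishes. By Lemma \ref{special}(ii), $t$ is not constant on $E$, so $s$ and $t$ are part of a coordinate system at a general point. From $\partial F/\partial s=\sum(\partial F/\partial z_i)(\partial z_i/\partial s)$ we get $\ord_EF>\ord_EJ$. So, apart from outer components, $\Psi-{\cal E}$ is a combination of all the $W_V$ with positive coefficients.

By (\ref{tau}), $e_j(\Psi_t-{\cal E}_t)$ is constant. For $j\geq1$, Lemma \ref{jump} now shows that each $e_j((W_V)_t)$ is constant, and hence so is $\tau_j$. Thus $\chi^1,\dots,\chi^{n-1}$ are constant, and $\chi^n$ is constant by assumption.

(iii)$\implies$(iv): There is nothing to prove.

(iv)$\implies$(v): As $\lambda^0$ is constant there are no outer components. As $m_*$ is constant, $R(G)=0$ by Lemma \ref{jump}. On the normalization of $\widehat G$ write locally $z=\sigma\tilde z$ and $\partial F/\partial z=\rho\,\xi$, with $\tilde z$ and $\xi$ nowhere zero. We must show that $\tilde\theta=(\partial F/\partial t)/(\rho\sigma)$ has no pole. We have
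\[
\frac{dF}{\rho\sigma}=(\xi\cdot\tilde z)\frac{d\sigma}{\sigma}+\xi\cdot d\tilde z+\tilde\theta\,dt .
\]
Let $E=\{s=0\}$ be a prime divisor on which $\rho\sigma$ vanishes. Then $F$ vanishes on $E$, because $T\subseteq X$ and there are no outer components. Also $t$ is not constant on $E$, because $R(G)=0$ and $G_0=C_{f_0}$.

Take coordinates including $s$ and $t$ at a general point of $E$. There $s\,\partial F/\partial s$ is a unit times $F$. So evaluating the identity on $s\,\partial/\partial s$ shows that $F/(\rho\sigma)$ is holomorphic. The coordinate field $v$ corresponding to $t$ is tangent to $E$, so $v(F)/F$ and $v(\sigma)/\sigma$ are holomorphic. Evaluating the identity on $v$ shows that $\tilde\theta$ is holomorphic.

(v)$\implies$(i): By continuity $|\theta|\leq C|z||\xi|$ on all of $C_F$, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
For reduced families, the implication (iii)$\implies$(v) and the necessity of (iii) for equisingularity are due to Gaffney and Gassler \cite{gg}. The positivity argument in (ii)$\implies$(i) follows \cite[Lemma 5.4]{houston}.
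\end{remark}

\section{The hypothesis on complex links}
\label{sec:links}
In this section all families are families of hypersurfaces. Recall that an analytic set has a {\em canonical} Whitney stratification, which is defined locally and is refined by every other \cite[Chapter VI]{teissier}.

\begin{lemma}
\label{codim2}
Every canonical stratum of codimension at most two in a hypersurface is visible.
\end{lemma}
\begin{proof}
By Lemma \ref{visible} we may use a reduced equation $F$ of the hypersurface $X$. In codimension zero the complex link is empty. In codimension one it is a finite set whose cardinality is the multiplicity of $X$, which is at least two.

Suppose that $S$ has codimension two and is invisible. At a general point $p\in S$ choose coordinates $(x,y,l,u)$ with $S=\{x=y=l=0\}$ and with $dl$ a general covector conormal to $S$. Then $F(x,y,0,0)$ has an isolated critical point, and $(p,[dl])\notin C_F$. All covectors of $C_F$ over $p$ are conormal to $S$, so none of them vanishes on the $(x,y)$-plane. Hence, near $p$, the set $V(\partial F/\partial x,\partial F/\partial y)$ is the singular locus of $X$.

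Thus all critical points of the function $F(\cdot,\cdot,l,u)$ lie on its zero fibre. By the non-splitting theorem of Gabri\`elov, Lazzeri and L\^e \cite{le2}, there is exactly one such point, and its Milnor number is independent of $(l,u)$. The singular locus of $X$ is therefore the graph of an analytic function of $(l,u)$, along which $X$ is a $\mu$-constant family of plane curves. Such a family satisfies the Whitney conditions \cite{cargese}. So the canonical stratum through $p$ has codimension one, a contradiction.
\end{proof}

We next show that each invisible canonical stratum produces a counterexample. It is enough to consider strata which are points, since the construction uses only a transverse singularity.

\begin{theorem}
\label{counter}
Let $g:(\C^r,0)\to(\C,0)$ be reduced, and suppose that $\{0\}$ is a canonical stratum of $V(g)$ with contractible complex link. Choose linear coordinates $(y,y')\in\C\times\C^{r-1}$ such that $(0,[dy])$ lies in the conormal space of no other canonical stratum. For $k\geq2$ put
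\[
q_t(w)=w_1^3+tw_1^2+w_2^2+\dots+w_k^2,\qquad f_t(w,y')=g(q_t(w),y').
\]
Then the $f_t$ are reduced, the family has a product structure, and $\chi^*$, $m_*$ and the L\^e numbers are constant. However, the family is not Whitney equisingular along $T$.
\end{theorem}
\begin{proof}
Let $\Phi_t(w,y')=(q_t(w),y')$. The image of its differential contains the hyperplane $\{y=0\}$. So, by the choice of $y$, the map $\Phi_t$ is transverse to every stratum other than $\{0\}$. The only singular point of $V(q_t)$ is $w=0$, so off $T$ the map is also transverse to $\{0\}$.

The canonical stratification of $V(g)$ therefore pulls back to a Whitney stratification of $X\backslash T$ which is transverse to the hyperplanes $t={\rm constant}$. Its strata have dimension at least $k$. This is a product structure. Transversality also shows that $f_t$ is reduced.

The origin is invisible in $V(g)$, so $(0,[dy])\notin C_g$ by Theorem \ref{known}(i). That is,
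\begin{equation}
\label{ineq}
|\partial g/\partial y|\leq C|\partial g/\partial y'|
\end{equation}
near the origin. Hence
\[
|\partial F/\partial t|=|w_1|^2\,|(\partial g/\partial y)\circ\Phi_t|\leq C|w_1|^2\,|\partial F/\partial y'| .
\]
So $W_F$ holds, and the invariants are constant by Theorems \ref{main} and \ref{hyp}.

Let $A=\{y'=0,\ q_t(w)=0\}$, an irreducible subset of $X$. Near a point of $A\backslash T$, the pair $(X,A)$ is isomorphic to $(V(g),0)\times\C^k$. So $A\backslash T$ is locally a canonical stratum of $X$, and $A$ is the closure of a stratum in every Whitney stratification of $X$. At the point $w=(-t,0,\dots,0)$ of $A_t$ the covector $dq=t^2(dw_1+dt)$ is conormal to $A$. Letting $t\to0$, we see that $A$ is not regular along $T$.
\end{proof}

Conversely, (\ref{ineq}) implies that the origin is invisible, and this makes examples easy to check.

\begin{example}
\label{ex1}
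Let $g=uv(u-xv)(v-(x+y)u)$ on $\C^4$. Its singular locus is the union of the planes
\[
\{u=v=0\},\qquad\{u=x=0\},\qquad\{v=x+y=0\}.
\]
Each is a union of canonical strata and the last two meet only at the origin, so $\{0\}$ is a canonical stratum.

Put $P=u^2v(u-xv)$ and $Q=uv^2(v-(x+y)u)$. Then $\partial g/\partial y=-P$ and $\partial g/\partial x=-P-Q$. Let $x$ and $y$ be small. If $|u|\leq|v|/2$, then $|P|\leq|Q|/2$. If $|v|\leq|u|/2$, then $|Q|\leq|P|/2$. In both cases $|P|\leq2|P+Q|$. In the remaining region,
\[
\partial g/\partial u=2uv^2+O\bigl((|x|+|y|)|u|^3\bigr)\quad\mbox{and}\quad P=O(|u|^4).
\]
This proves (\ref{ineq}). The other canonical strata are visible by Lemma \ref{codim2}, so their conormal spaces lie in $C_g$ and do not contain $(0,[dy])$. Theorem \ref{counter} applies, and gives a family with $N=k+2$ in which the singular locus of $f_0$ has dimension $N-1$.

In this family even the abstract homeomorphism type of $(X_t,0)$ changes. The number of local branches of an equidimensional analytic set is the rank of its top local homology group, and so is a topological invariant. The points at which $X_t$ has at least two branches form the union of the three manifolds $\{u=v=0\}$, $\{u=x=0\}$ and $\{v=x+q_t=0\}$. The points at which this union has three branches form a copy of $V(q_t)$.

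So a homeomorphism $(X_0,0)\to(X_t,0)$, with $t\neq0$, would carry an $A_2$ singularity to an $A_1$ singularity. For $k=2$ these are a cusp and a node. For larger $k$ their links have different homology, since the determinants of the intersection forms have absolute values $1$ and $0$ for even $k$, and $3$ and $2$ for odd $k$.
\end{example}

\begin{example}
\label{ex2}
For $e\geq0$ let
\[
g=x_3^5+y\,x_2^6x_3+x_2^7x_1+x_1^{15}+u_1^2+\dots+u_e^2 .
\]
For $e=0$ this is the example of Brian\c{c}on and Speder \cite{bs1}, in which the Whitney conditions along the $y$-axis fail at the origin. They still fail for $e>0$, as one sees by taking points with $u=0$. So $\{0\}$ is a canonical stratum.

The family with parameter $y$ is weighted homogeneous with isolated singularities, and so has constant Milnor number. This implies (\ref{ineq}), see \cite{cargese}. The other strata are the non-singular part and the punctured $y$-axis, so $dy$ satisfies the condition of Theorem \ref{counter}. We obtain a family with $N=k+e+2$ in which the singular locus of $f_0$ is $\{x=u=0\}$, of dimension $k$.
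\end{example}

\begin{theorem}
\label{range}
Let $0\leq s\leq N-1$. Consider the families of reduced hypersurfaces in $\C^{N+1}$ which have a product structure and in which the singular locus of $f_0$ has dimension $s$.
\begin{enumerate}
\item If $N\leq3$ or $s\leq1$, then such a family is Whitney equisingular along $T$ if and only if $\chi^\circ(f_t)$ is constant.
\item If $N\geq4$ and $s\geq2$, then there is such a family in which $\chi^*$, $m_*$ and the L\^e numbers are constant but which is not Whitney equisingular along $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Necessity is part of Theorem \ref{hyp}. For sufficiency, note that the product structure refines the canonical stratification of $X\backslash T$. So the canonical strata have dimension at least two and are transverse to $\{t=0\}$. By Corollary \ref{whitney} and Lemma \ref{visible}, it is enough to show that they are visible.

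If $N\leq3$, they have codimension at most two in $X$, and Lemma \ref{codim2} applies. If $s\leq1$, the singular locus of $X$ has dimension at most two. A normal slice to a singular stratum is then an isolated hypersurface singularity. Its complex link is a Milnor fibre of a generic hyperplane section, and so is not contractible.

(ii) Example \ref{ex1} covers $s=N-1$, and Example \ref{ex2} covers $2\leq s\leq N-2$.
\end{proof}

\section{An application to mappings}
Let $\varphi_t:(\C^m,\underline x)\to(\C^p,0)$, with $m\geq p-1\geq 1$, be an unfolding of a finitely $\cal A$-determined multi-germ of discrete stable type. Its discriminant $\Delta\subset\C^p\times\C$ is a hypersurface, which we assume to contain $T$. Let $g_t$ be the restrictions of a reduced equation of $\Delta$.

\begin{corollary}
Suppose that each $\varphi_t$ is stable over the complement of the origin, and that the stable types form a Whitney stratification of $\Delta\backslash T$ with non-contractible complex links. Then $\Delta$ is Whitney equisingular along $T$ if and only if $\chi^\circ(g_t)$ is constant.
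\end{corollary}
\begin{proof}
An unfolding of a stable germ is trivial, so the strata are transverse to $\{t=0\}$. Apply Corollary \ref{whitney} for sufficiency and Theorem \ref{hyp} for necessity.
\end{proof}

The condition on stable types holds in the nice dimensions when $m\geq p$, and in corank one when $p=m+1$, see \cite[\S6]{houston}. Compared with \cite[Theorem 6.10]{houston}, one invariant replaces $p$. Nothing is assumed about the $0$-stable singularities or the degree.

\section{Final remarks}
\begin{remark}
The word `non-characteristic' cannot be removed from Theorem \ref{main}, even when $X\backslash T$ is a manifold. Take
\[
F=w^2+x^2y^2+x^8+t(x^4+y^4).
\]
The curve $x^2y^2+x^8=1$ is a double cover of $\C^*$ branched at eight points, so it has Euler characteristic $-8$. So does the Milnor fibre of the ordinary quadruple point which appears for $t\neq0$. Hence $\chi^3=10$ for all $t$. A generic plane section has an $A_3$ singularity, so $\chi^*=(2,-2,10)$ is constant. But $dF=y^4dt$ along the $y$-axis of $X_0$, so $X$ is not regular along $T$.
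\end{remark}

\begin{remark}
Strata of dimension one must be excluded in Theorem \ref{range}(i) when $N=3$. In Example \ref{ex1}, replace $q_t$ by the function $w(w+t)$ of one variable. The condition $W_F$ still follows from (\ref{ineq}). The three components of the singular locus of $X$ meet in the two curves $w=0$ and $w=-t$, so $T$ is not a stratum of any Whitney stratification. Thus the criterion of \cite[Corollary 6.6]{gg} for surfaces does not extend to threefolds.
\end{remark}

\begin{remark}
Families with constant L\^e numbers and varying topological type were first found by Fern\'andez de Bobadilla \cite{bobadilla}. The point of Example \ref{ex1} is that this can happen together with a product structure and the condition $W_F$, and in the lowest dimension that Theorem \ref{range} allows.
\end{remark}

\begin{remark}
We have not given invariants which control the invisible strata in the range of Theorem \ref{range}(ii). In higher codimension, $\chi^\circ$ and the visible subvarieties are attached to the chosen smoothing, and we do not claim the converse of Corollary \ref{whitney}(i) without the assumption made in (ii).
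\end{remark}

\begin{thebibliography}{99}
\bibitem{bmm} J. Brian\c{c}on, Ph. Maisonobe and M. Merle, Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom, Invent. Math. 117 (1994), 531--550.
\bibitem{bs1} J. Brian\c{c}on and J.-P. Speder, La trivialit\'e topologique n'implique pas les conditions de Whitney, C. R. Acad. Sci. Paris 280 (1975), 365--367.
\bibitem{bs2} J. Brian\c{c}on and J.-P. Speder, Les conditions de Whitney impliquent $\mu^*$ constant, Ann. Inst. Fourier 26 (1976), 153--163.
\bibitem{bobadilla} J. Fern\'andez de Bobadilla, Answers to some equisingularity questions, Invent. Math. 161 (2005), 657--675.
\bibitem{fulton} W. Fulton, {\em Intersection Theory}, Springer, 1984.
\bibitem{polar} T. Gaffney, Polar multiplicities and equisingularity of map germs, Topology 32 (1993), 185--223.
\bibitem{icis} T. Gaffney, Multiplicities and equisingularity of ICIS germs, Invent. Math. 123 (1996), 209--220.
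\bibitem{gg} T. Gaffney and R. Gassler, Segre numbers and hypersurface singularities, J. Algebraic Geom. 8 (1999), 695--736.
\bibitem{gcnb} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros, Singularities of mappings on ICIS and applications to Whitney equisingularity, Adv. Math. 408 (2022), 108660.
\bibitem{gm} M. Goresky and R. MacPherson, {\em Stratified Morse Theory}, Springer, 1988.
\bibitem{hms} J.-P. Henry, M. Merle and C. Sabbah, Sur la condition de Thom stricte pour un morphisme analytique complexe, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 227--268.
\bibitem{houston} K. Houston, Equisingularity of families of hypersurfaces and applications to mappings, arXiv:0803.1756.
\bibitem{houston2} K. Houston, Equisingularity and the Euler characteristic of a Milnor fibre, arXiv:0807.0574.
\bibitem{le1} L\^e D. T., Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe, Ann. Inst. Fourier 23 (1973), 261--270.
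\bibitem{le2} L\^e D. T., Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e, Indag. Math. 35 (1973), 403--409.
\bibitem{lt} L\^e D. T. and B. Teissier, Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres, Ann. of Math. 114 (1981), 457--491.
\bibitem{lt2} L\^e D. T. and B. Teissier, Limites d'espaces tangents en g\'eom\'etrie analytique, Comment. Math. Helv. 63 (1988), 540--578.
\bibitem{masseyduke} D. B. Massey, Numerical invariants of perverse sheaves, Duke Math. J. 73 (1994), 307--369.
\bibitem{masseybook} D. B. Massey, {\em L\^e Cycles and Hypersurface Singularities}, Lecture Notes in Math. 1615, Springer, 1995.
\bibitem{masseyhyper} D. B. Massey, Hypercohomology of Milnor fibres, Topology 35 (1996), 969--1003.
\bibitem{masseymicro} D. B. Massey, A little microlocal Morse theory, arXiv:math/0006185.
\bibitem{parusinski} A. Parusi\'nski, Limits of tangent spaces to fibres and the $w_f$ condition, Duke Math. J. 72 (1993), 99--108.
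\bibitem{pp} A. Parusi\'nski and L. P\u{a}unescu, Zariski equisingularity of surface singularities in $\C^3$ by a local invariant, arXiv:2602.15192.
\bibitem{rangachev} A. Rangachev, Local volumes, equisingularity, and generalized smoothability, arXiv:2105.08749.
\bibitem{sabbah} C. Sabbah, Quelques remarques sur la g\'eom\'etrie des espaces conormaux, Ast\'erisque 130 (1985), 161--192.
\bibitem{cargese} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.
\bibitem{teissier} B. Teissier, Vari\'et\'es polaires II, in {\em Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, Springer, 1982, 314--491.
\end{thebibliography}

\end{document}
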